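# Boundary Harnack estimates and the sharp Dini condition for general elliptic operators of order 2s

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider all symmetric Lévy operators whose symbol is comparable to $|\xi|^{2s}$. The kernel may be singular and need not be homogeneous. We prove a boundary Harnack principle with $C^\alpha$ quotients, for any $\alpha<s$, in sufficiently flat Reifenberg domains, and hence in all $C^1$ domains. We find the sharp Dini-type condition for $C^s$ regularity and for Hopf's lemma. For stable operators we determine the Hölder exponent of $u/d^s$ in $C^{1,\alpha}$ domains.

## 1. Introduction

Let $n\ge2$ and $s\in(0,1)$, and let $K$ be a symmetric Lévy measure. We consider
$$Lu(x)=\mathrm{p.v.}\!\int (u(x)-u(x+y))\,K(dy),\qquad \mathcal A(\xi)=\int(1-\cos\xi\cdot y)\,K(dy),$$
and assume throughout that
$$\lambda|\xi|^{2s}\le \mathcal A(\xi)\le\Lambda|\xi|^{2s}.\tag{1.1}$$
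The operator is *stable* if $K$ is homogeneous. Let $\Omega$ be open, with $0\in\partial\Omega$, and let $d=\operatorname{dist}(\cdot,\Omega^c)$. We study distributional solutions $u\in L^\infty(\mathbb R^n)\cap C(B_1)$ of
$$Lu=f\ \text{ in }\Omega\cap B_1,\qquad u=0\ \text{ in }B_1\setminus\Omega.\tag{1.2}$$
We write $h$ for the torsion function of $\Omega\cap B_1$: it satisfies $Lh=1$ there and vanishes elsewhere.

### Known results

Ros-Oton and Serra [RS17] treated stable operators with $K\asymp|y|^{-n-2s}$. They proved that $u/d^s\in C^\alpha$ in $C^{1,\alpha}$ domains for $\alpha<s$ (their Theorem 1.2). In $C^1$ domains they proved that quotients of positive solutions are $C^\alpha$ for all $\alpha<s$ (their Theorem 1.3), and they expected this range to be optimal. The best later results known to me are the following.

* **The full class (1.1).** Grube and Ros-Oton [GR26] proved $C^s$ regularity, Hopf's lemma and the $C^\alpha$ boundary Harnack principle in $C^{1,\omega}$ domains with
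$$\int_0^1\omega(r)^s\,\frac{dr}r<\infty.\tag{1.3}$$
This extends [RW24], which treats $K\asymp|y|^{-n-2s}$ in $C^{1,\alpha}$ domains.
* **Stable operators.** Grube [G24] proved $C^s$ regularity and Hopf's lemma under a weaker "$2s$-Dini" condition, and under the Dini condition if $K\le C|y|^{-n-2s}$. He asked whether these conditions are necessary. The quotient $u/d^s$ is $C^{s-\varepsilon}$ in $C^{1,1}$ domains [RS16], and is Hölder continuous in $C^{1,\alpha}$ domains [DRSV, FR24]. Pointwise expansions in flat Lipschitz domains appear in [RW23].
* **Kernels comparable to $|y|^{-n-2s}$.** Cho and Song [CS] showed that the Dini condition is optimal. A boundary Harnack principle in arbitrary open sets is proved in [RS19].

### New results

We call $\Omega$ *$\delta$-flat* if for all $z\in\partial\Omega\cap B_1$ and $r\in(0,1]$ there is a unit vector $e=e_{z,r}$ with
$$\{x\in B_r(z):(x-z)\cdot e>\delta r\}\subset\Omega\cap B_r(z)\subset\{(x-z)\cdot e>-\delta r\}.$$
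This is Reifenberg flatness. Every $C^1$ domain is $\delta$-flat after a dilation. For a solution of (1.2), put
$$N_\gamma(u)=\|u\|_{L^\infty(\mathbb R^n)}+\|d^{s-\gamma}f\|_{L^\infty(\Omega\cap B_1)}.$$

**Theorem A.** Let $0<\alpha<\gamma<s$. There are $\delta,C>0$, depending only on $n,s,\lambda,\Lambda,\alpha,\gamma$, such that the following holds in every $\delta$-flat $\Omega$.

(a) Every solution of (1.2) satisfies $\|u/h\|_{C^\alpha(\Omega\cap B_{1/4})}\le CN_\gamma(u)$.

(b) For each $M$ there are $\varepsilon_0,c>0$, depending also on $M$, with the following property. Let $v\ge0$ solve (1.2) with right-hand side $\ge-\varepsilon_0d^{\gamma-s}$, and let $N_\gamma(v)\le M$. Suppose $v(x_0)\ge1$ at a point with $|x_0|\le\frac12$ and $d(x_0)\ge\frac14$. Then $v\ge ch$ in $B_{1/4}$. Consequently
$$\|u/v\|_{C^\alpha(\Omega\cap B_{1/4})}\le C(M)N_\gamma(u).$$

(c) If $h\ge c_*d^s$ in $B_{3/4}$, these estimates hold in $C^\gamma$, with constants depending also on $c_*$.

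Thus condition (1.3) can be dropped entirely from the boundary Harnack principle of [GR26].

To state the other results, fix $\kappa\in[0,1)$ and $\Lambda_1$ such that
$$K\big(\{|y|\ge r,\ b\le y\cdot e\le b+\varepsilon r\}\big)\le\Lambda_1\varepsilon^\kappa r^{-2s}\tag{1.4}$$
for all $r>0$, $\varepsilon\in(0,1]$, $b\in\mathbb R$ and $|e|=1$. **For $\kappa=0$ this follows from (1.1).** If $K\le C|y|^{-n-2s}$, every $\kappa<1$ is allowed. Put $\sigma=2s+\kappa$ and, for $\varepsilon\in[0,1]$,
$$\Phi(\varepsilon)=\begin{cases}\varepsilon^\sigma&\sigma<1,\\ \varepsilon(1+|\log\varepsilon|)&\sigma=1,\\ \varepsilon&\sigma>1.\end{cases}$$
Set $\Phi=1$ on $[1,\infty)$. A constant is *universal* if it depends only on $n,s,\lambda,\Lambda,\kappa,\Lambda_1$.

**Theorem B.** There are universal $\omega_0,c,C>0$ with the following property. Let $\omega:(0,1]\to[0,\omega_0]$ be nondecreasing, and put $I(\ell)=\int_\ell^1\Phi(\omega(r))\frac{dr}r$.

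(a) Suppose that for each $z\in\partial\Omega\cap B_1$ there is a unit vector $e$ with $(x-z)\cdot e>-|x-z|\,\omega(|x-z|)$ on $\Omega\cap B_1(z)$. Then solutions of (1.2) satisfy
$$|u|\le C(\|u\|_\infty+\|f\|_\infty)\,d^s\exp(CI(d))\quad\text{in }\Omega\cap B_{1/4}.$$
If $I(0)<\infty$, then $u\in C^s(B_{1/8})$.

(b) Suppose $\Omega\supset\Gamma:=\{x\in B_1:x_n>|x|\omega(|x|)\}$. If $v\ge0$ solves (1.2) with bounded nonnegative right-hand side, then
$$v(\ell e_n)\ge c\,\ell^s\exp(-CI(\ell))\inf_{B_{1/8}(e_n/2)}v\qquad(0<\ell\le\tfrac12).$$

In a $C^1$ domain the bound $\omega\le\omega_0$ is achieved by a dilation. So for the full class (1.1), the function $\omega^s$ in (1.3) is replaced by $\omega^{2s}$ if $s<\frac12$, by $\omega|\log\omega|$ if $s=\frac12$, and by $\omega$ if $s>\frac12$. This is the condition of [G24], now without homogeneity. The bounds also remain valid when the integral diverges.

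**Theorem C.** Let $L$ be stable and let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$. Let $0<\gamma<s$ satisfy
$$\gamma\le\min\Big\{\alpha,\ \frac{\sigma\alpha}{1+\alpha}\Big\},$$
with strict inequality if $\sigma=1+\alpha$. Then $\|u/d^s\|_{C^\gamma(\Omega\cap B_{1/2})}\le CN_\gamma(u)$, with $C$ independent of $u$.

Taking $\kappa$ close to $1$ recovers [RS17, Theorem 1.2]. Taking $\kappa=0$ covers every stable operator.

**Theorem D (sharpness).** Let $n=2$, $L=(-\partial_1^2)^s+(-\partial_2^2)^s$ and $\kappa=0$.

(a) Let $\omega$ be any concave modulus of continuity with $\int_0^1\Phi(\omega(r))\frac{dr}r=\infty$. Put $\varphi(r)=\int_0^{|r|}\omega$ and $\Omega_\pm=\{x_2>\pm\varphi(x_1)\}$. These are $C^{1,\omega}$ domains, and the corresponding torsion functions satisfy
$$\ell^{-s}h_+(\ell e_2)\to0,\qquad \ell^{-s}h_-(\ell e_2)\to\infty\qquad(\ell\to0).$$

(b) In $\Omega_+$ there is a solution with bounded $f$ such that $u/h_+\notin C^s$ near $0$.

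(c) Let $\max\{0,2s-1\}<\alpha<1$ and $\Omega=\{x_2>|x_1|^{1+\alpha}\}$. Then $h/d^s\notin C^\gamma$ near $0$ for every $\gamma>2s\alpha/(1+\alpha)$.

(d) The conclusion of Theorem A(b) fails in a quadrant.

Parts (a) and (b) also hold for $(-\Delta)^s$ in $\mathbb R^2$, with $\Phi(\varepsilon)=\varepsilon$.

Part (a) answers Grube's question on the $2s$-Dini condition; for $(-\Delta)^s$, compare [CS]. Part (b) confirms the expectation of [RS17]. Equations with bounded measurable coefficients are not considered here.

**Method.** We factor the half-space Green function in $n$ dimensions and estimate the mass that each factor gives to thin horizontal sets. The Wiener–Hopf factorization itself is classical [B, Ch. VI], and [GR26] uses it in one dimension. The Poisson representation of the factors is modelled on [PU]. The scheme of Section 5, in which multiples of a positive solution are subtracted scale by scale, comes from [RS17], as does the comparison with an affine function in Section 6.

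## 2. Preliminaries

Conditions (1.1) and (1.4) are invariant under rotations and under the scaling $K\mapsto r^{2s}K(r\,\cdot)$. Let $X$ be the Lévy process with generator $-L$, and let $\tau_D$ be its exit time from an open set $D$. Put
$$P_Du(x)=\mathbb E_xu(X_{\tau_D}),\quad G_Df(x)=\mathbb E_x\!\int_0^{\tau_D}\!f(X_t)\,dt,\quad R_Df(x)=\mathbb E_x\!\int_0^{\tau_D}\!e^{-t}f(X_t)\,dt.$$
In particular $h=G_{\Omega\cap B_1}1$.

The average of $1-\cos\xi\cdot y$ over $\xi\in B_{1/r}$ is comparable to $1\wedge|y|^2/r^2$. Hence
$$\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)K(dy)\le Cr^{-2s},\qquad \mathbb E_0\Big(1\wedge\frac{|X_t|^2}{r^2}\Big)\le Ctr^{-2s}.\tag{2.1}$$
Dynkin's formula for a smooth cutoff gives, for every stopping time $T$ of finite mean,
$$\mathbb P_x(|X_T-x|\ge r)\le Cr^{-2s}\,\mathbb E_xT.\tag{2.2}$$
In particular $\mathbb E_x\tau_{B_r(x)}\ge cr^{2s}$. If $|u(y)|\le(1+|y|)^\beta$ with $0\le\beta<2s$, and $|x|\le1$, a dyadic sum gives
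$$\mathbb E_x\big[|u(X_T)|;\ |X_T-x|\ge\tfrac18\big]\le C\,\mathbb E_xT.\tag{2.3}$$

The variable $X_t-X_0$ has a smooth density $p_t$. With $\rho=t^{1/2s}$,
$$\|\nabla p_t\|_{L^1}\le C/\rho,\qquad p_t\ge c\rho^{-n}\ \text{ on }B_{c\rho}.\tag{2.4}$$
To see this, scale to $t=1$. The jumps of size at most $1$ have a smooth symbol, which is at least $\mathcal A-C$ and has polynomially bounded derivatives. They therefore contribute a convolution factor with uniform Schwartz bounds. Also $p_1(0)=(2\pi)^{-n}\int e^{-\mathcal A}\ge c$. These two facts give (2.4).

**Solutions.** Let $D$ be bounded, let $f$ be locally bounded in $D$, and let $G_D|f|$ be bounded. From now on, a bounded Borel function $u$ *solves $Lu=f$ in $D$* if
$$u(x)=\mathbb E_xu(X_T)+\mathbb E_x\int_0^Tf(X_t)\,dt\qquad\text{for all }x\in D\text{ and stopping times }T\le\tau_D.$$
By the strong Markov property, it suffices to check $T=\tau_D$. We use three standard facts.

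* A bounded distributional solution that is continuous near $\overline D$ is a solution in this sense. One mollifies, applies Dynkin's formula and exhausts $D$. Here the Green measure, and the exit law away from $\overline D$, are absolutely continuous.
* Conversely, a solution in this sense is a distributional solution and is continuous in $D$.
* If $f$ is bounded, $R_Df$ is the unique bounded function that vanishes outside $D$ and solves $Lu=f-u$ in all bounded open subsets of $D$. Here $D$ may be unbounded.

We quote the interior estimate [FR24, Theorem 2.4.3]. If $Lu=f$ in $B_1$ and $0\le\beta<2s$, then
$$\|u\|_{C^s(B_{1/2})}\le C\Big(\|f\|_{L^\infty(B_1)}+\sup_{R\ge1}R^{-\beta}\|u\|_{L^\infty(B_R)}\Big).\tag{2.5}$$
As usual, for bounded $f$, applying (2.5) on interior balls upgrades a bound $|u|\le Cd^s$ to a $C^s$ bound in a smaller ball.

## 3. The half-space

In Sections 3 and 4 we assume $\sigma<2$. This loses nothing: if $2s>1$, we can take $\kappa=0$ without changing $\Phi$. Note that $\Phi(N\varepsilon)\le N\Phi(\varepsilon)$ for $N\ge1$.

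Let $(T_i,Y_i)$ be a Poisson point process on $(0,\infty)\times\{y_n>0\}$ with intensity $t^{-1}e^{-t}p_t(y)\,dt\,dy$. The $T_i$ have intensity $e^{-t}dt/(2t)$. Let $\nu$ be the intensity of the $Y_i$. Splitting at $t=r^{2s}$ and using (2.1), we get
$$\int(1\wedge|y|/r)\,\nu(dy)\le C+s\log(1/r)\qquad(0<r\le1).\tag{3.1}$$
So $\sum Y_i$ converges almost surely. Its law $\pi$ is carried by $\{y_n>0\}$, and
$$\hat\pi(\xi):=\int e^{i\xi\cdot y}\pi(dy)=\exp\Big(-\int(1-e^{i\xi\cdot y})\,\nu(dy)\Big).$$
By the symmetry of $p_t$ and Frullani's integral,
$$|\hat\pi|^2=\exp\Big(-\int_0^\infty e^{-t}(1-e^{-t\mathcal A})\frac{dt}t\Big)=\frac1{1+\mathcal A}.\tag{3.2}$$
Put $V(\ell)=\pi(\{y_n<\ell\})$. For $a>0$, put
$$Z_a=\int e^{-y_n/a}\,d\pi,\qquad \pi^a=Z_a^{-1}e^{-y_n/a}\pi,\qquad \nu^a=e^{-y_n/a}\nu.$$
Then $\pi^a$ is the law of the sum of a Poisson point process with intensity $\nu^a$.

**Lemma 3.1.**

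(i) $\|\pi-\pi(\cdot-z)\|_{TV}\le C|z|^s$. In particular $\pi$ is absolutely continuous, $V\in C^s(\mathbb R)$ and $V(\ell)\le C\ell_+^s$.

(ii) $Z_a\le Ca^s$ for all $a>0$. For $a\le1$, both $Z_a$ and $V(a)$ are at least $ca^s$.

(iii) For $0<a\le R$,
$$\int\Big(1\wedge\frac{|y|^2}{R^2}\Big)d\nu^a\le C\Phi(a/R),\qquad \pi(\{y_n<a,\ |y|>R\})\le Ca^s\Phi(a/R).$$
The second bound is trivially true for $a>R$ as well.

*Proof.* (i) Let $T=\max T_i$. Then $\mathbb P(T\le t)=\exp(-\int_t^\infty e^{-r}\frac{dr}{2r})\le Ct^{1/2}$. Given the $T_i$, the $Y_i$ are independent, and the one attached to $T$ has density $2p_T1_{\{y_n>0\}}$. By (2.4), this density has $BV$ seminorm at most $CT^{-1/2s}$. The total variation in question is therefore at most
$$C\,\mathbb E\big(1\wedge|z|T^{-1/2s}\big)\le C\int_0^1(|z|/r)^s\,dr\le C|z|^s.$$

(ii) We have $Z_a=\int_0^\infty e^{-r}V(ar)\,dr\le Ca^s$. For $a\le1$, (3.1) gives $Z_a=\exp(-\int(1-e^{-y_n/a})d\nu)\ge ca^s$. Thus
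$$ca^s\le V(Na)+Ca^s\int_N^\infty r^se^{-r}dr.$$
Choosing $N$ large gives the lower bound for $V$.

(iii) Put $\phi(y)=1\wedge|y|^2/R^2$. Fix $t=\rho^{2s}$, let $b=\max\{a,\rho\}$, and set
$$m_0=\mathbb E_0e^{-|X_t\cdot e_n|/a},\qquad m=\mathbb E_0\big[\phi(X_t)e^{-|X_t\cdot e_n|/a}\big].$$
We claim that
$$m_0\le C\frac ab,\qquad m\le C\frac ab\Big(\frac\rho b\Big)^{2s}\Big(1\wedge\frac bR\Big)^\sigma.\tag{3.3}$$

Write $X_t=X'+X''$, where $X'$ and $X''$ are independent copies of $X_{t/2}$. Let $g(r)=\mathbb Ee^{-|r+X''_n|/a}$. Then $\|g\|_{L^1}=2a$, and $\|g'\|_{L^1}\le\min\{2,Ca/\rho\}$ by (2.4). If $\mathbb R$ is partitioned into intervals $J$ of length $b$, it follows that
$$\sum_J\sup_Jg\le b^{-1}\|g\|_{L^1}+\|g'\|_{L^1}\le Ca/b.$$
This proves the bound on $m_0$. It also proves the bound on $m$ when $b>R$, since then $b=\rho$.

Now let $b\le R$. Since $\phi(X_t)\le2\phi(X')+2\phi(X'')$,
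$$m\le4\,\mathbb E[\phi(X')g(X'_n)]\le C\frac ab\sup_{|J|=b}\mathbb E[\phi(X');\,X'_n\in J].$$
Write $X'=Y+\sum_{i\le N}W_i$, where the $W_i$ are the jumps larger than $b$. By (2.1), $\mathbb EN\le C$ and $\mathbb E\phi(Y)\le C(\rho/b)^{2s}(b/R)^2$. Also $\phi(X')\le2\phi(Y)+2N\sum\phi(W_i)$. Mecke's formula for Poisson processes and (1.4) give
$$\begin{aligned}\mathbb E\Big[N\sum\phi(W_i);\,X'_n\in J\Big]&=\frac t2\,\mathbb E\Big[(N+1)\int_{|w|>b,\ w_n\in J-X'_n}\phi(w)\,K(dw)\Big]\\&\le Ct\sum_{r=2^jb,\ j\ge0}\Big(1\wedge\frac{r^2}{R^2}\Big)\Big(\frac br\Big)^\kappa r^{-2s}\le C\Big(\frac\rho b\Big)^{2s}\Big(\frac bR\Big)^\sigma.\end{aligned}$$
This proves (3.3).

Put $\varepsilon=a/R$. We integrate (3.3) over the ranges $\rho<a$, $a<\rho<R$ and $\rho>R$, and obtain
$$M_2:=\int\phi\,d\nu^a\le C\int_0^\infty m\,\frac{d\rho}\rho\le C\Big(\varepsilon^\sigma+\varepsilon\int_\varepsilon^1r^{\sigma-2}dr+\varepsilon\Big)\le C\Phi(\varepsilon),$$
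$$M_1:=\int\sqrt\phi\,d\nu^a\le C\int_0^\infty\sqrt{mm_0}\,\frac{d\rho}\rho\le C\varepsilon^{\sigma/2}.$$
In the Poisson process defining $\pi^a$, separate the event that some point has $|y|>R$, and apply Chebyshev's inequality to the sum of the other points. This gives $\pi^a(|y|>R)\le M_2+M_1^2\le C\Phi(\varepsilon)$. Finally, $\pi\le CZ_a\pi^a$ on $\{y_n<a\}$. ∎

Let $H_\ell=\{x_n>-\ell\}$, and let $\pi_\ell$ be the restriction of $\pi$ to $\{y_n<\ell\}$. A check denotes reflection through the origin. For $\ell>0$, define the Green measure and the exit measure by
$$g_\ell(E)=R_{H_\ell}1_E(0),\qquad \varpi_\ell(E)=\mathbb E_0\big[e^{-\tau_{H_\ell}};X_{\tau_{H_\ell}}\in E\big].$$

**Lemma 3.2 (Wiener–Hopf).** We have $g_\ell=\check\pi_\ell*\pi$ and $\check\varpi_\ell*\pi=\pi-\pi_\ell$.

*Proof.* By (3.2), the resolvent measure of the whole space is $\check\pi*\pi$. The strong Markov property gives $\check\pi*\pi=g_\ell+\varpi_\ell*\check\pi*\pi$. So $\mu:=\check\pi-\varpi_\ell*\check\pi\in L^1$ satisfies $\mu*\pi=g_\ell$. On $H_\ell$ we have $\mu=\check\pi$. Both assertions follow once we show that $\mu=0$ outside $H_\ell$.

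Translate $\mu$ and $g_\ell$ by $\ell e_n$, and split $\mu=\mu_++\mu_-$ according to the sign of $x_n$. Fix $\xi'\in\mathbb R^{n-1}$. The function $\zeta\mapsto\hat\mu_-(\xi',\zeta)$ is bounded and holomorphic in the lower half-plane. On $\mathbb R$ it equals $\hat g_\ell/\hat\pi-\hat\mu_+$. The latter is holomorphic in the upper half-plane, and has polynomial growth there by (3.1). Both functions are continuous up to $\mathbb R$. By the theorems of Morera and Liouville, they form a polynomial. It vanishes by the Riemann–Lebesgue lemma, so $\mu_-=0$. ∎

For $H=\{x_n>0\}$ we obtain
$$R_Hf(x)=\iint1_{\{y_n<x_n\}}\,f(x-y+z)\,\pi(dy)\,\pi(dz),\qquad R_H1=V(x_n).\tag{3.4}$$
In particular $L[V(x_n)]=1-V\ge\frac12$ in a slab of universal width. The mean exit time from that slab is thus at most $2V$. By scaling,
$$\mathbb E_x\tau_{\{0<y_n<a\}}\le Ca^s(x_n)_+^s\qquad\text{for all }a>0.\tag{3.5}$$

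**Lemma 3.3.** For bounded $f$ there is $q$ with $|q|\le\|f\|_\infty$ and
$$|R_Hf(x)-qV(x_n)|\le C\|f\|_\infty|x|^{2s}.$$

*Proof.* Let $\|f\|_\infty=1$. By Lemma 3.1(i), $w(x)=\int f(x+z)\pi(dz)$ satisfies $[w]_{C^s}\le C$. Take $q=w(0)$, and let $\ell=x_n>0$. By (3.4) and Lemma 3.1(iii), the error is at most
$$C\int_{y_n<\ell}(|x|^s+|y|^s)\,d\pi\le C|x|^s\ell^s+C\ell^{2s}\sum_{j\ge0}2^{js}\Phi(2^{-j}).$$
The series converges because $\min\{\sigma,1\}>s$. ∎

The next estimate is the key to Theorem B. Put $S(R,a)=\{|x|\ge R,\ |x_n|\le a\}$.

**Proposition 3.4.** Let $0<\ell\le a\le R\le1$ and $S=S(R,a)$.

(i) $\varpi_\ell(S)\le C(\ell/a)^s\,\Phi(a/R)$.

(ii) For every stopping time $T$,
$$\mathbb E_0\big[e^{-T}V(X_T\cdot e_n+\ell);\ T<\tau_{H_\ell},\ X_T\in S\big]\le C\ell^s\,\Phi(a/R).$$

*Proof.* (i) Let $F$, $\chi$ and $\chi_\ell$ be the Fourier transforms of $e^{-y_n/a}\check\varpi_\ell$, $\pi^a$ and $Z_a^{-1}e^{-y_n/a}\pi_\ell$. Lemma 3.2 gives $F=1-\chi_\ell/\chi$. By Lemma 3.1, $|\chi_\ell|\le\chi_\ell(0)\le C(\ell/a)^s$. Moreover, for $|\xi|\le1/R$,
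$$\log\frac1{|\chi(\xi)|}=\int(1-\cos\xi\cdot y)\,d\nu^a\le C\Phi(a/R)\le C.$$
For these $\xi$ we conclude that
$$\int(1-\cos\xi\cdot y)\,e^{-y_n/a}\,d\check\varpi_\ell=\operatorname{Re}\frac{\chi_\ell(\xi)}{\chi(\xi)}-\chi_\ell(0)\le\chi_\ell(0)\Big(\frac1{|\chi(\xi)|}-1\Big)\le C\Big(\frac\ell a\Big)^s\Phi(a/R).$$
Averaging over $\xi\in B_{1/R}$ gives (i).

(ii) The left side is at most $V(\ell)$, by the strong Markov property applied to $R_{H_\ell}1$. So we may assume that $a/R$ is smaller than a universal constant. Let $U=R_{H_\ell}f$, where $f$ is the indicator of $\{|x|\ge R/2,\ x_n\le2a\}$. For $x\in S\cap H_\ell$, (3.4) and Lemma 3.1 give
$$U(x)\ge\pi\big(y_n<x_n+\ell,\ |y|\le\tfrac R4\big)\ \pi\big(z_n<a,\ |z|\le\tfrac R4\big)\ge c\,a^sV(x_n+\ell).$$
In the integral for $U(0)$ we have $y_n<\ell$, $z_n<3a$ and $\max\{|y|,|z|\}\ge R/4$. Hence $U(0)\le C\ell^sa^s\Phi(a/R)$. The claim now follows from $\mathbb E_0[e^{-T}U(X_T);T<\tau_{H_\ell}]\le U(0)$. ∎

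## 4. Proof of Theorem B

### The upper bound

Take $\omega_0\le\frac18$, and extend $\omega$ by $\omega(1)$ on $[1,\infty)$. Let $D=\Omega\cap B_{1/2}$ and $w=R_D1$. Since $G_D1\le C$, we have $G_D1=R_D(1+G_D1)\le Cw$. By (2.2),
$$|u|\le C(\|u\|_\infty+\|f\|_\infty)\,w\quad\text{in }B_{1/4}.$$
So it suffices to bound
$$g(\ell)=\ell^{-s}\sup\{w(x):\operatorname{dist}(x,D^c)\le\ell\}.$$

Let $x\in D$ and $z\in\partial D$ with $|x-z|\le\ell$. There is a unit vector $e$ with
$$(y-z)\cdot e>-|y-z|\,\omega(|y-z|)\quad\text{for all }y\in D.\tag{4.1}$$
Indeed, if $z\in\partial B_{1/2}$ we take the inner normal of that ball, and otherwise we use the hypothesis. Let $T$ be the exit time from $\{y:(y-x)\cdot e>-3\ell\}$. Then
$$w(x)\le C\ell^s+\mathbb E_x[e^{-T}w(X_T)].$$

Put $R_j=2^{-j}$ and $a_j=4R_j\omega(4R_j)\le R_j/2$ for $j\ge1$. Suppose $y=X_T\in D$, and choose $j$ with $R_j\le|y-x|<2R_j$. Then $|y-z|\le3R_j$, so (4.1) gives
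$$-a_j\le(y-z)\cdot e\le-2\ell.$$
Hence $a_j\ge2\ell$ and $|(y-x)\cdot e|\le2a_j$. Moreover $y-a_je$ violates (4.1), so $w(y)\le a_j^sg(a_j)$. Proposition 3.4(i), with parameters $(3\ell,2a_j,R_j)$, now gives
$$g(\ell)\le C+C\sum_{j:\,a_j\ge2\ell}\phi_j\,g(a_j),\qquad\phi_j=\Phi(\omega(4R_j)).$$
For $\ell=a_k>0$, only indices $j<k$ occur. The discrete Gronwall inequality therefore yields
$$g(\ell)\le C\prod_{a_j\ge2\ell}(1+C\phi_j)\le C\exp(CI(\ell)).$$
The last step uses that $a_j\ge2\ell$ implies $R_j\ge4\ell$. This proves the pointwise bound in (a). The $C^s$ bound follows from (2.5).

### The lower bound

**Lemma 4.1.** Let $v\ge0$ satisfy $Lv\ge0$ in the $\rho$-neighbourhood of a segment $[x,y]$ of length at most $N\rho$. Then $v(x)\ge c(N)\inf_{B_\rho(y)}v$.

*Proof.* Let $t=(\varepsilon\rho)^{2s}$ and $r=c\varepsilon\rho$, with $c$ small. By (2.4), $\mathbb P_{x'}(X_t\in B_r(y'))\ge c_1$ whenever $|x'-y'|\le3r$, with $c_1$ independent of $\varepsilon$. By (2.2), the probability of leaving $B_{\rho/2}(x')$ by time $t$ is at most $C\varepsilon^{2s}$. Fix $\varepsilon$ so that this is at most $c_1/2$. Then $\inf_{B_r(z)}v\ge\frac{c_1}2\inf_{B_r(z')}v$ for $z,z'\in[x,y]$ with $|z-z'|\le2r$. Iterate along the segment. ∎

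**Lemma 4.2.** There are universal $b_0\in(0,\frac18)$ and $c_0,c>0$ with the following property. Let $0<\ell\le b_0$. Take a finite, possibly empty, family of pairs with $\ell\le a_j\le R_j\le1$ and $\sum\Phi(a_j/R_j)\le c_0$. Put
$$D=\big(B_{1/2}\cap\{-\ell<x_n<b_0\}\big)\setminus\bigcup_jS(R_j,a_j).$$
Then $\mathbb P_0\big(X_{\tau_D}\in B_{1/2}\cap\{x_n\ge b_0\}\big)\ge c\ell^s$.

*Proof.* Let $T=\tau_D$, and call the probability $p$. By (3.4),
$$c\ell^s\le V(\ell)\le\mathbb E_0T+\mathbb E_0[e^{-T}V(X_T\cdot e_n+\ell)].$$
By (3.5) and (2.2), both $\mathbb E_0T$ and $\mathbb P_0(|X_T|\ge\frac12)$ are at most $Cb_0^s\ell^s$. By Proposition 3.4(ii), the sets $S(R_j,a_j)$ contribute at most $Cc_0\ell^s$. Since $V\le1$ and $V=0$ on $(-\infty,0]$, we get $c\ell^s\le C(b_0^s+c_0)\ell^s+p$. Choose $b_0$ and $c_0$ small. ∎

*Proof of Theorem B(b).* Take $\omega_0\le b_0/100$ with $\Phi(\omega_0)\le c_0/8$. Put
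$$i(r)=\inf\{v(x):|x|\le r,\ x_n\ge b_0r\}.$$
We claim that
$$i(r)\ge c\,(r/R)^s\,i(R)\qquad\text{if } r\le R\le\tfrac34\ \text{ and }\ I(r)-I(R)\le c_0/16.\tag{4.2}$$
For $r\ge R/8$ this follows from Lemma 4.1.

For $r<R/8$, scale to $R=1$. Fix $x$ with $|x|\le r$ and $x_n\ge b_0r$, and let $\ell=b_0r/2$. Apply Lemma 4.2 with
$$R_j=2^{-j-2},\qquad a_j=2^{-j}\omega(2^{-j}),$$
using those $j\ge0$ for which $2^{-j}\ge r$ and $a_j\ge\ell$. This family is admissible, because
$$\sum\Phi(a_j/R_j)\le4\Phi(\omega_0)+\frac4{\log2}\cdot\frac{c_0}{16}\le c_0.$$

We check that $x+D\subset\Gamma$. Suppose that $|y|<\frac12$, $y_n>-\ell$ and $z=x+y\notin\Gamma$. Then $\ell<z_n\le|z|\omega(|z|)$, so $|z|\ge50r$. Choose $j$ with $2^{-j-1}<|z|\le2^{-j}$. This $j$ belongs to the family, $|y|\ge R_j$ and $|y_n|\le a_j$. So $y\notin D$.

Points of $x+(B_{1/2}\cap\{y_n\ge b_0\})$ are admissible in the definition of $i(1)$. Hence $v(x)\ge c\ell^si(1)$, which proves (4.2).

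Given $\ell\le\frac12$, divide $[\ell,\frac34]$ into at most $1+16I(\ell)/c_0$ intervals to which (4.2) applies. This gives $i(\ell)\ge c\ell^s\exp(-CI(\ell))\,i(\frac34)$. Finally, $i(\frac34)\ge c\inf_{B_{1/8}(e_n/2)}v$ by Lemma 4.1. ∎

## 5. Proof of Theorem A

Here we take $\kappa=0$ and $\delta\le\frac1{10}$. The proof uses the equation only in $\Omega\cap B_{7/8}$.

**Lemma 5.1.** If $D\subset\Omega\cap B_{7/8}\cap\{d<r\}$ is open, then $G_Dd^{\gamma-s}\le Cr^{s+\gamma}$.

*Proof.* Let $m(\rho)=\sup G_D1_{\{d\le\rho\}}$. By (3.5), $m\le C$. Let $\rho\le\frac1{16}$, and let $x\in D$ with $d(x)\le\rho$. By flatness, $B_{2\rho}(x)\setminus\Omega$ contains a ball of radius $\rho/4$. By (2.4), $\mathbb P_x(X_t\notin\Omega)\ge c$ for $t=C\rho^{2s}$. The strong Markov property gives $m(\rho)\le t+(1-c)m(\rho)$, so $m(\rho)\le C\rho^{2s}$. Now sum over the dyadic layers $\{\rho/2<d\le\rho\}$. ∎

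Fix $\beta\in(s+\gamma,2s)$. For a given centre $z$, put
$$\|u\|_r=\sup_{R\ge r}\,(r/R)^\beta\sup_{B_R(z)}|u|.$$
This is nondecreasing in $r$.

**Lemma 5.2.** Let $z=0$, $\theta\in(0,1)$ and $\delta^s\le\theta^\beta$. Let $D$ be open, with $B_1\cap\{x_n>\delta\}\subset D\subset B_1\cap\{x_n>-\delta\}$. Suppose $Lu=f$ in $D$ and $u=0$ in $B_1\setminus D$. Then there is $q$ with
$$|q|\le C(\|u\|_1+\|G_Df\|_\infty),\qquad\|u-qV(x_n)\|_\theta\le C\theta^\beta\|u\|_1+C\|G_Df\|_\infty.$$
The constant $C$ is independent of $\theta$.

*Proof.* Subtracting $G_Df$, we may assume $f=0$. Normalize $\|u\|_1=1$. By (2.3) and (3.5), $|u|\le C(x_n+\delta)_+^s$ in $B_{7/8}$. Put
$$U=B_{7/8}\cap\{x_n>\delta\},\qquad w=P_U\big(u1_{B_{7/8}^c}\big).$$
Then $|u-w|\le\sup_{B_{7/8}\setminus U}|u|\le C\delta^s$ everywhere. Again by (2.3) and (3.5), $|w|\le C(x_n-\delta)_+^s$ in $B_{3/4}$. So $\|w\|_{C^s(B_{5/8})}\le C$ by (2.5).

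Take $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$. In $\{x_n>\delta\}$ we have, in the sense of distributions,
$$L(\zeta w)=wL\zeta-\int(\zeta(x)-\zeta(x+y))(w(x)-w(x+y))\,K(dy).$$
This is bounded in $B_{9/16}$, because $1+s>2s$ and $\beta<2s$. Outside $B_{9/16}$, $L(\zeta w)$ is bounded by (2.1). Thus $\zeta w=R_{\{x_n>\delta\}}F$ with $|F|\le C$.

Lemma 3.3 and $V\in C^s$ now give $|q|\le C$ with
$$|u-qV(x_n)|\le C(|x|^\beta+\delta^s)\quad\text{in }B_{1/4}.$$
Outside $B_{1/4}$ this inequality is trivial, and the lemma follows. ∎

Fix $\eta=\min\{\gamma-\alpha,\gamma/4\}$ and $b_1=b_0/2$. We will choose $\theta\le\frac14$ small, and then take $\delta\le\min\{\theta^{\beta/s},b_1\theta/32\}$. In Steps 1–3, constants depend on $\theta$ only when this is indicated.

Fix the centre $z\in\partial\Omega\cap B_{1/2}$. For $r\le\frac18$, define
$$W_r=\{x\in B_r(z):d(x)\ge b_1r\}\neq\emptyset,\qquad i_v(r)=\inf_{W_r}v.$$
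By flatness,
$$(x-z)\cdot e_{z,r}\ge(b_1\theta/2+\delta)\,r\quad\text{for }x\in W_{\theta r}.\tag{5.1}$$
Rescale Lemma 5.2 to $B_r(z)$. It provides a profile $V_r$, independent of the solution, with
$$\|V_r\|_{\theta r}\le C\theta^s,\qquad V_r\ge c\theta^s\ \text{ on }W_{\theta r}.\tag{5.2}$$
By Lemmas 5.1 and 5.2, for each solution with $|f|\le Fd^{\gamma-s}$ there is $q$ such that
$$|q|\le C(\|u\|_r+Fr^{s+\gamma}),\qquad\|u-qV_r\|_{\theta r}\le C\theta^\beta\|u\|_r+CFr^{s+\gamma}.\tag{5.3}$$

**Step 1: lower bounds.** Let $v\ge0$ and $Lv\ge0$. Apply Lemma 4.2 at scale $r$, with the empty family and $\ell=b_1\theta/2$, starting from a point of $W_{\theta r}$. By (5.1), its domain lies in $\Omega$ and its target set lies in $W_r$. Hence, for small $\theta$,
$$i_v(\theta r)\ge c\theta^s\,i_v(r)\ge\theta^{s+\eta}\,i_v(r).\tag{5.4}$$
By (2.2), $i_h(r)\ge c_\theta$ for $r\in(\theta/8,1/8]$. Therefore
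$$i_h(r)\ge c_\theta\,r^{s+\eta}\qquad(r\le\tfrac18).\tag{5.5}$$

**Step 2: the function $h$.** Take any $r_0\in(\theta/8,1/8]$, and put $r_k=\theta^kr_0$. Since $\eta<\gamma$, (5.5) gives $r_k^{s+\gamma}\le\theta^\beta\|h\|_{r_k}$ for $k\ge k_0(\theta)$. For these $k$, (5.3) gives numbers $q_k$ with
$$|q_k|\le C\|h\|_{r_k},\qquad\|h-q_kV_{r_k}\|_{r_{k+1}}\le C\theta^\beta\|h\|_{r_k}.\tag{5.6}$$
Evaluating on $W_{r_{k+1}}$ and using (5.2), we get $\theta^s|q_k|\le Ci_h(r_{k+1})+C\theta^\beta\|h\|_{r_k}$. Hence
$$\|h\|_{r_{k+1}}\le Ci_h(r_{k+1})+C\theta^\beta\|h\|_{r_k}.$$
By (5.4), the ratios $A_k=\|h\|_{r_k}/i_h(r_k)$ satisfy
$$A_{k+1}\le C+C\theta^{\beta-s}A_k\le C+\tfrac12A_k$$
for small $\theta$. Since $A_{k_0}\le C_\theta$, we obtain $A_k\le A_*$ for $k\ge k_1(\theta)$, with $A_*$ **independent of $\theta$**. For these $k$, (5.2), (5.4) and (5.6) give
$$C\theta^s|q_k|\ge i_h(r_{k+1})-C\theta^\beta\|h\|_{r_k}\ge\big(c\theta^s/A_*-C\theta^\beta\big)\|h\|_{r_k}.$$
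For small $\theta$, we conclude that
$$|q_k|\ge c\|h\|_{r_k}\qquad(k\ge k_1).\tag{5.7}$$
Also, (5.6) gives $\|h\|_{r_{k+1}}\le C\theta^s\|h\|_{r_k}\le\theta^{s-\eta}\|h\|_{r_k}$. Since $r_0$ was arbitrary,
$$\|h\|_r\le C_\theta\,i_h(r)\quad\text{and}\quad\|h\|_r\le C_\theta\,r^{s-\eta}\qquad(r\le\tfrac18).\tag{5.8}$$

**Step 3: expansion of $u$.** Let $N_\gamma(u)\le1$ and $r_0=\frac18$. Put $Q_k=0$ for $k\le k_1$. For $k\ge k_1$, let $u_k=u-Q_kh$. Let $q'_k$ be the number that (5.3) assigns to $u_k$ at scale $r_k$, with $F=1+|Q_k|$. Set $Q_{k+1}=Q_k+q'_k/q_k$. Then
$$u_{k+1}=(u_k-q'_kV_{r_k})-\frac{q'_k}{q_k}\,(h-q_kV_{r_k}).$$
Put $E_k=r_k^{-s-\gamma}\|u_k\|_{r_k}$. By (5.3) and (5.5)–(5.7),
$$E_{k+1}\le C\theta^{\beta-s-\gamma}E_k+C_\theta(1+|Q_k|),\qquad|Q_{k+1}-Q_k|\le C_\theta(E_k+1+|Q_k|)\,r_k^{\gamma-\eta}.$$

Fix $\theta$ so that all the earlier requirements hold and $C\theta^{\beta-s-\gamma}\le\frac12$. From now on, constants may depend on $\theta$. Put $\bar Q_k=1+\max_{j\le k}|Q_j|$. The two inequalities give $E_k\le C\bar Q_k$ and $\bar Q_{k+1}\le(1+Cr_k^{\gamma-\eta})\bar Q_k$. Thus $Q_k$ and $E_k$ are bounded, and $Q_k$ converges to some $Q(z)$. Writing $Q(z,r)=Q_k$ for $r\in(r_{k+1},r_k]$, we have
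$$\|u-Q(z,r)h\|_r\le Cr^{s+\gamma},\qquad|Q(z,r)-Q(z)|\le Cr^{\gamma-\eta},\qquad|Q(z)|\le C.\tag{5.9}$$

**Step 4: proof of (a) and (c).** Put $\alpha'=\gamma-\eta\ge\alpha$. By (5.5) and (5.9),
$$|u/h-Q(z)|\le Cr^{\alpha'}\quad\text{on }W_r.\tag{5.10}$$
If $|z-z'|\le r\le\frac1{16}$, evaluate (5.9) for both centres, with radius $2r$, at a point of $W_r$. This gives
$$|Q(z)-Q(z')|\le C|z-z'|^{\alpha'}.\tag{5.11}$$

Let $x\in\Omega\cap B_{1/4}$ with $r:=2d(x)\le\frac18$, and let $z$ be a nearest boundary point. Then $B=B_{d(x)/4}(x)\subset W_r$. Put $w=u-Q(z,r)h$. By (2.5), (5.5), (5.8) and (5.9),
$$\sup_B|w|+r^{\alpha'}[w]_{C^{\alpha'}(B)}\le Cr^{s+\gamma},\qquad r^{\alpha'}[h]_{C^{\alpha'}(B)}\le C\inf_Bh.$$
With (5.5) this gives $[u/h]_{C^{\alpha'}(B)}=[w/h]_{C^{\alpha'}(B)}\le C$. When $d(x)>\frac1{16}$, the same bound follows directly from (2.5) and $h\ge c$. By (5.10), $u/h$ is also bounded in $\Omega\cap B_{1/4}$.

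It remains to treat nearby points $x,y$ with $d(x),d(y)\le4|x-y|$. For these, use (5.10) and (5.11) at the nearest boundary points. This proves (a).

Under the hypothesis of (c), inequality (5.5) holds with $\eta=0$. Steps 3 and 4 then give $\alpha'=\gamma$.

**Step 5: proof of (b).** Constants now depend also on $M$. Suppose first that $Lv\ge0$. By (2.5), $v\ge\frac12$ on a ball of radius $c$ about $x_0$. Every $x\in B_{3/4}$ with $d(x)\ge b_1\theta/8$, including $x_0$, lies in the convex set
$$B_{3/4}\cap\{x\cdot e_{0,1}\ge\delta+b_1\theta/16\}.$$
Lemma 4.1 therefore gives $v\ge c$ at all such points. By (5.4), $i_v(r)\ge cr^{s+\eta}$. In particular $v\ge cd^{s+\eta}$ in $B_{1/4}$.

Let $Q(z)$ be the coefficient of $v$. By (5.8) and (5.10),
$$Q(z)\ge cr^{2\eta}-Cr^{\gamma-\eta}\qquad\text{for all }r\le\tfrac18.$$
Since $3\eta<\gamma$, a fixed small $r$ gives $Q(z)\ge c$. By (5.10), $v\ge ch$ at points of $B_{1/4}$ close to $\partial\Omega$. At the other points of $\Omega\cap B_{1/4}$, this follows from $v\ge cd^{s+\eta}$.

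In general, let $w=G_{\Omega\cap B_{7/8}}d^{\gamma-s}$. By Lemma 5.1 and (a), $w\le Ch$ in $B_{1/4}$. The first case applies to $v+\varepsilon_0w$, uniformly in $\varepsilon_0\le1$. Hence $v\ge(c-C\varepsilon_0)h$, and we take $\varepsilon_0$ small. Finally, write $u/v=(u/h)/(v/h)$. ∎

## 6. Proof of Theorem C

Let $\psi\in C^{1,\alpha}(\mathbb R^n)$ be a regularized signed distance, as in [RS17, §2]. Thus $\psi\le0$ outside $\Omega$, while $\psi\asymp d$ and $|D^2\psi|\le Cd^{\alpha-1}$ in $\Omega$. If $z$ is a nearest boundary point to $x$, then $\psi(x)/d(x)=|\nabla\psi(z)|+O(d^\alpha)$. It follows that $|\nabla(\psi/d)|\le Cd^{\alpha-1}$ almost everywhere, and that $\psi/d\in C^\alpha(\overline\Omega)$.

We claim that
$$|L(\psi_+^s)|\le Cd^{\gamma-s}\quad\text{in }\Omega.\tag{6.1}$$
This implies the theorem. By dilation, covering and (2.5), it suffices to prove the estimate in $B_{1/4}$ when Theorems A and B apply, with $\omega(r)$ a small multiple of $r^\alpha$. Theorem B, applied near each boundary point, gives $h\asymp d^s$ in $B_{3/4}$. Theorem A(c) then bounds $u/h$ and $\psi^s/h$ in $C^\gamma$. Since $\psi^s/h\ge c$ and $\psi/d\in C^\alpha$, the estimate for $u/d^s$ follows.

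To prove (6.1), write $K$ in polar form as $|r|^{-1-2s}dr\,\mu(de)$, with $r\in\mathbb R$. Fix $x\in\Omega$ with $\ell=\psi(x)$ small, and put $\varepsilon(e)=|\nabla\psi(x)\cdot e|$. Since $|\nabla\psi(x)|\asymp1$, (1.4) gives
$$\mu(\{\varepsilon\le a\})\le Ca^\kappa.\tag{6.2}$$
The function $r_+^s$ is $s$-harmonic on the half-line. Hence $|L(\psi_+^s)(x)|\le\int J\,d\mu$, where
$$J(e)=\int_{\mathbb R}\big|\psi(x+re)_+^s-(\ell+r\nabla\psi(x)\cdot e)_+^s\big|\,\frac{dr}{|r|^{1+2s}}.$$
By the bound on $D^2\psi$, the range $|r|\le c\ell$ contributes at most $C\ell^{\alpha-s}\le C\ell^{\gamma-s}$.

Let $J'$ be the remaining part. We use the elementary inequality
$$|A_+^s-B_+^s|\le C|A-B|^p|B|^{s-p}\qquad(s\le p\le1),\tag{6.3}$$
with $|A-B|\le C|r|^{1+\alpha}$. If $p\alpha<s$, the substitution $r=\ell r'/\varepsilon$ gives
$$J'\le C\int_{|r|>c\ell}|r|^{p(1+\alpha)-1-2s}\,|\ell+\varepsilon r|^{s-p}\,dr\le C\ell^{p\alpha-s}\varepsilon^{-m}.\tag{6.4}$$
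Here $m$ is any positive number with $m\ge p(1+\alpha)-2s$. If $p(1+\alpha)<2s$, we may take $m=0$.

The value $\gamma=s\alpha$ satisfies the hypotheses, so in proving (6.1) we may assume $\gamma\ge s\alpha$. Put $p_0=\gamma/\alpha\in[s,1]$.

*Case 1: $p_0(1+\alpha)<\sigma$.* Use (6.4) with $p=p_0$. Take $m=0$ if $\kappa=0$, and $m<\kappa$ otherwise. By (6.2), $\int J'd\mu\le C\ell^{\gamma-s}$.

*Case 2: $p_0(1+\alpha)=\sigma$.* Then $p_0<1$ by hypothesis, so $1+\alpha>2s$. Put $\varepsilon_*=\ell^{\alpha/(1+\alpha)}$, so that $\varepsilon_*^\sigma=\ell^\gamma$. Choose $p\in(p_0,1]$ with $p\alpha<s$, and let $m=p(1+\alpha)-2s>\kappa$. By (6.2) and (6.4),
$$\int_{\varepsilon>\varepsilon_*}J'd\mu\le C\ell^{p\alpha-s}\varepsilon_*^{\kappa-m}=C\ell^{\gamma-s}.$$
For $\varepsilon\le\varepsilon_*$, split the integral at $|r|=\rho:=\frac12\ell^{1/(1+\alpha)}$. Use (6.3) with $p=1$ below $\rho$, and with $p=s$ above $\rho$. This gives
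$$J'\le C\ell^{s-1}\rho^{1+\alpha-2s}+C\rho^{s\alpha-s}\le C\ell^{-s}\varepsilon_*^{2s}.$$
By (6.2), these directions also contribute at most $C\ell^{\gamma-s}$. This proves (6.1). ∎

## 7. Proof of Theorem D

We quote [CKS, Theorem 1.1]. In a bounded $C^{1,1}$ open set $D\subset\mathbb R^k$, $k\ge1$, the Dirichlet heat kernel of $(-\Delta)^s$ is comparable, for $t\le1$, to
$$\Big(1\wedge\frac{d_D(x)^s}{\sqrt t}\Big)\Big(1\wedge\frac{d_D(y)^s}{\sqrt t}\Big)\Big(t^{-k/2s}\wedge\frac t{|x-y|^{k+2s}}\Big).\tag{7.1}$$

Let $a\le R/4$, $D_R=(-3R,3R)\times(0,3R)$ and $E_R=(R,2R)\times(a,2a)$. We claim that
$$G_{D_R}1_{E_R}(x)\ge c\,x_2^s\,a^s\,\Phi(a/R)\qquad\text{for }|x_1|\le R/2,\ 0<x_2\le4a.\tag{7.2}$$
For $L=(-\partial_1^2)^s+(-\partial_2^2)^s$, the two coordinates of $X$ are independent. By (7.1) for intervals and scaling, the left side is at least
$$c\int_{a^{2s}}^{R^{2s}}\frac t{R^{2s}}\cdot\frac{x_2^sa^s}t\cdot\frac a{t^{1/2s}}\,dt=c'x_2^sa^s\,\frac aR\int_{a/R}^1r^{2s-2}dr.$$
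This gives (7.2). For $(-\Delta)^s$, fix a smooth domain between $(-\frac52,\frac52)\times(0,2)$ and $D_1$, and dilate it by $R$. Integrating (7.1) over $t\in(R^{2s}/2,R^{2s})$ gives (7.2) with $\Phi(\varepsilon)=\varepsilon$. The proofs of (a) and (b) below apply to both operators.

**(a)** Let $R$ run over small dyadic numbers, and put $a=a(R)=\varphi(3R)$. By concavity of $\omega$, we have $\varphi(R)\le a\le9\varphi(R)$. Also $a/R\to0$ and $a/R\ge\omega(R)$, so $\sum_R\Phi(a/R)=\infty$. We use the Ikeda–Watanabe formula in the form
$$\mathbb P_x(X_{\tau_D}\in F)\ge G_D[K(F-\cdot)](x)\qquad(F\subset D^c).$$

*The domain $\Omega_-$.* Its complement is convex, so Theorem B(b), applied with the zero modulus, gives $h_-\ge cd^s$ near $0$. Thus $h_-\ge ca^s$ on the disjoint sets $F_R=(R,2R)\times(-\varphi(R)/2,0)$. The jump rate from any point of $E_R$ into $F_R$ is at least $ca^{-2s}$. With $D=(-\frac12,\frac12)\times(0,\frac12)$, (7.2) gives
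$$h_-(\ell e_2)\ge P_Dh_-(\ell e_2)\ge c\,\ell^s\sum_{a(R)\ge\ell}\Phi(a/R).$$
The sum tends to infinity as $\ell\to0$.

*The domain $\Omega_+$.* Let $D=\Omega_+\cap B_1$ and $v_R=G_D1_{E_R+ae_2}$. The sets $(R,2R)\times(\varphi(R)/2,\varphi(R))$ are disjoint and lie outside $D$. The jump rate into each of them from the corresponding $E_R+ae_2$ is at least $ca^{-2s}$. Since $(x_2)_+^s$ is nonnegative and $L$-harmonic in $\{x_2>0\}\supset D$,
$$\ell^s\ge\mathbb E_{\ell e_2}(X_{\tau_D}\cdot e_2)_+^s\ge c\sum_Ra^{-s}\,v_R(\ell e_2).\tag{7.3}$$

Since $D_R+ae_2\subset D$, (7.2) gives $v_R\ge ca^{2s}\Phi(a/R)$ on $B=\overline{B_{a/2}(4ae_2)}$. Let $U=\Omega_+\cap B_{8a}$, so that $G_U1_B\le Ca^{2s}$. The strong Markov property at the hitting time of $B$ gives
$$v_R\ge c\,\Phi(a/R)\,G_U1_B.$$
For small $R$, Theorem A(b) at scale $8a$ gives $G_U1_B\ge cG_U1$ in $B_{2a}$. By (3.5), $h_+\le C|x|^s$. So (2.3) at scale $8a$ gives $h_+\le Ca^{-s}G_U1$ in $B_{2a}$. Together these show that $v_R\ge ca^s\Phi(a/R)h_+$ in $B_{2a}$. Inserting this in (7.3), we get
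$$\ell^s\ge c\,h_+(\ell e_2)\sum_{a(R)\ge\ell}\Phi(a/R).$$
This proves (a).

**(b)** Fix $0\le\zeta\in C_c^\infty(B_{1/4}(e_2))$ with $\zeta(e_2)=1$. By (a), we can choose small $r_k$ with $r_{k+1}<r_k/4$ and $h_+(r_ke_2)\le4^{-k}r_k^s$. Put
$$u=\sum_k2^{-k}r_k^{2s}\,\zeta(\cdot/r_k).$$
Then $u$ vanishes outside $\Omega_+$ and $Lu$ is bounded. The quotient $u/h_+$ vanishes at $r_ke_2/2$ and is at least $2^kr_k^s$ at $r_ke_2$. So it is not $C^s$. Adding a multiple of $h_+$ makes both $u$ and $Lu$ positive in $\Omega_+\cap B_1$.

**(c)** Put $\gamma_0=2s\alpha/(1+\alpha)<\min\{\alpha,s\}$. Suppose $h/d^s\in C^\gamma$ near $0$, where we may assume $\gamma_0<\gamma<\min\{\alpha,s\}$. Let $\psi=x_2-|x_1|^{1+\alpha}$. As in Section 6, $\psi/d\in C^\alpha$ near $0$. Hence there is $Q$ such that $w=h-Q\psi_+^s$ satisfies $|w|\le C|x|^{s+\gamma}$ in $\mathbb R^2$. By Theorem B(b), $Q>0$. With $\zeta_\ell=\ell^{-2}\zeta(\cdot/\ell)$, scaling and $s+\gamma<2s$ give
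$$\Big|\int w\,L\zeta_\ell\Big|\le C\ell^{\gamma-s}.\tag{7.4}$$

On the other hand, $(-\partial_2^2)^s\psi_+^s=0$ in $\Omega$. With $g(r)=(1-|r|^{1+\alpha})_+^s$, we therefore have
$$Lw=1-Q\,x_2^{\gamma_0-s}\,\big[(-\partial^2)^sg\big]\big(x_1x_2^{-1/(1+\alpha)}\big)\quad\text{in }\Omega\cap B_1.$$
The function $(-\partial^2)^sg$ is continuous near $0$, because $1+\alpha>2s$. It is positive at $0$, where $g$ has its maximum. On the support of $\zeta_\ell$, its argument tends to $0$ as $\ell\to0$. So the left side of (7.4) is at least $c\ell^{\gamma_0-s}$ for small $\ell$, a contradiction.

**(d)** Let $\Omega=(0,\infty)^2$. Let $w$ be $s$-harmonic in $(0,2)$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$. Then $v=w(x_1)w(x_2)$ solves (1.2) with $f=0$. It is positive in $\Omega$, and $v(\ell,\ell)\le C\ell^{2s}$. By independence of the coordinates and (7.1),
$$h(\ell,\ell)\ge\int_{\ell^{2s}}^1\mathbb P_\ell(\tau_{(0,1/2)}>t)^2\,dt\ge c\,\ell^{2s}\log(1/\ell).$$
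So $v/h$ is not bounded below. ∎
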